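\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Card}{Card}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}

\begin{document}

\title{A counting proof of the upper estimate for stable dimensions of folded fractal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihailescu and Stratmann bounded the stable dimension of a saddle basic set of a non-invertible map by the zero of a pressure function built from a continuous minorant of the number of preimages. We give a short proof of their theorem. Instead of extracting an efficient cover of the stable slice, we count the points of a separated subset by following them backwards along randomly chosen preimages. This bounds the Hausdorff dimension and the upper box dimension at once, and it needs no covering theorem, no bounded distortion and no approximation of the minorant.
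\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} 37D35, 37C45, 37D20, 28A80.

\medskip

\noindent\textbf{Keywords:} Hyperbolic endomorphisms; stable dimension; topological pressure; preimage counting function; random backward orbits; upper box dimension.

\section{Introduction and statement of results.}

This note concerns the size of the stable slices of an invariant set on which a smooth map is many-to-one. Let $f:M\to M$ be a $\mathcal C^2$-endomorphism of a Riemannian manifold and let $\Lambda$ be a \emph{basic set} of $f$. Thus $\Lambda$ is compact, $f(\Lambda)=\Lambda$, the restriction $f|_\Lambda$ is transitive, and $\Lambda=\bigcap_{n\in\mathbb Z}f^n(U)$ for some neighbourhood $U$ of $\Lambda$.

Hyperbolicity is understood as in \cite{Ru}. Each backward orbit $\hat x=(x,x_{-1},\dots)$ in $\Lambda$ carries a splitting $T_xM=E^s_x\oplus E^u_{\hat x}$, invariant and continuous in $\hat x$, where $E^s_x\neq\{0\}$ depends on $x$ alone. There are constants $C\ge1$ and $0<\theta<1$ such that $Df^n$ multiplies lengths by at most $C\theta^n$ in $E^s_x$ and by at least $C^{-1}\theta^{-n}$ in $E^u_{\hat x}$. Fix a small $r\in(0,1)$. The local stable manifold of $x\in\Lambda$ is
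\[
W^s_r(x):=\{y\in M: d(f^jx,f^jy)<r \text{ for all } j\ge0\}.
\]
From the stable manifold theorem (see \cite{Ru}) we need only that, after increasing $C$ and $\theta<1$ if necessary,
\begin{equation}\label{stable}
d(f^jx,f^jy)\le C\theta^j\,d(x,y)\qquad\text{for all } x\in\Lambda,\ y\in W^s_r(x),\ j\ge0 .
\end{equation}
The \emph{stable dimension} and the \emph{stable upper box dimension} at $x$ are
\[
\delta^s(x):=\dim_H\bigl(W^s_r(x)\cap\Lambda\bigr),\qquad
\beta^s(x):=\overline{\dim}_B\bigl(W^s_r(x)\cap\Lambda\bigr).
\]

Following \cite{MS}, we call $f$ \emph{c-hyperbolic} on $\Lambda$ when, besides being hyperbolic, it has no critical point in $\Lambda$ and is conformal along local stable manifolds. The \emph{preimage counting function} and the \emph{stable potential} are
\[
\Delta(x):=\Card\bigl(f^{-1}(x)\cap\Lambda\bigr),\qquad
\Phi^s(x):=\log\bigl\|Df|_{E^s_x}\bigr\| .
\]
As $\Lambda$ is compact and free of critical points, $\Delta$ is bounded and $\Phi^s$ is finite and continuous. Write $S_n\psi:=\sum_{j=0}^{n-1}\psi\circ f^j$. Conformality gives $e^{S_n\Phi^s(x)}=\|Df^n|_{E^s_x}\|$, so that
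\begin{equation}\label{decay}
e^{S_n\Phi^s}\le C\theta^n\quad\text{on }\Lambda,\qquad n\ge0 .
\end{equation}

A set $E\subset\Lambda$ is \emph{$(n,\vp)$-separated} if any two distinct $y,y'\in E$ satisfy $d(f^jy,f^jy')>\vp$ for some $0\le j<n$. The topological pressure of $\psi:\Lambda\to\mathbb R$ is (see \cite[Chapter 9]{W})
\begin{equation}\label{pressure}
P(\psi):=\sup_{\vp>0}\,\limsup_{n\to\infty}\frac1n\log Z_n(\psi,\vp),
\qquad
Z_n(\psi,\vp):=\sup_E\sum_{y\in E}e^{S_n\psi(y)},
\end{equation}
where $E$ runs over the $(n,\vp)$-separated sets. Suppose that $\omega>0$ and $\log\omega$ is bounded. Then the function $t\mapsto P(t\Phi^s-\log\omega)$ is finite, and by \eqref{decay} its difference quotients lie between $\min\Phi^s$ and $\log\theta<0$. It is therefore strictly decreasing and has exactly one zero, which we denote by $t_\omega$.

Our purpose is to give a short proof of the following result. It consists of the main theorem of Mihailescu and Stratmann \cite[Theorem 1]{MS} together with its box dimension version \cite[Proposition 2(a)]{MS}.

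\begin{thm}[Mihailescu--Stratmann]\label{upper}
Suppose that the $\mathcal C^2$-endomorphism $f$ is c-hyperbolic on the basic set $\Lambda$. Then for every continuous $\omega:\Lambda\to(0,\infty)$ with $\omega\le\Delta$, and for every $x\in\Lambda$,
\[
\delta^s(x)\le\beta^s(x)\le t_\omega .
\]
\end{thm}

The positivity of $\omega$ is implicit in \cite{MS}, since the statement involves $\log\omega$.

The idea of the proof is as follows. Take a set $F$ of points of the slice which are more than $\rho$ apart. Place a unit mass at each of them and let it flow backwards, splitting equally among the preimages at each step. On every branch, the accumulated stable contraction is comparable to $\rho$ at some time. The preimages at which this happens at time $n$ form an $(n,\vp)$-separated set. For $t>t_\omega$, the definition \eqref{pressure} then bounds the total mass, which is $\Card F$, by a constant times $\rho^{-t}$.

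Several hypotheses play no part in this count, and so it also gives the next statement. Here the pressure of a bounded, possibly discontinuous, function is defined by \eqref{pressure}.

\begin{pro}\label{general}
Let $f$ be a $\mathcal C^1$-map which is hyperbolic on a compact set $\Lambda=f(\Lambda)$ containing no critical point. Assume that $f$ is conformal along local stable manifolds, or else that $\Phi^s<0$ on $\Lambda$. Then $\beta^s(x)\le t_\Delta\le t_\omega$ for every $x\in\Lambda$ and every continuous $\omega$ with $0<\omega\le\Delta$.
\end{pro}

Section 4 contains an example in which $\Delta$ is not constant and the estimate is an equality.

It remains to place the argument among earlier ones. For horseshoes of surface diffeomorphisms, McCluskey and Manning \cite{MM} identified the stable dimension with the zero of $P(t\Phi^s)$. For non-invertible holomorphic maps, Mihailescu and Urba\'nski proved the upper estimate with a constant $\omega$ in \cite{MU05}, and equality for constant $\Delta$ in \cite{MU08}. They obtained the lower estimate in terms of continuous majorants of $\Delta$ in \cite{MU10}, and estimates of both kinds for iterated function systems with overlaps in \cite{MU11}.

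The only earlier proof of Theorem \ref{upper} known to us is that of \cite{MS}. It covers the slice by images of Bowen balls and applies a covering theorem. By induction over the levels of the tree of preimages, it then splits the cover into disjoint subfamilies and retains one of least cost. This is done first for a two-valued $\omega$ and then adapted to a continuous $\omega$ by approximation, and the box dimension takes a further argument. A subfamily of least cost is also selected in the later work \cite{MU16}. In the proof below nothing is selected: a union bound replaces the whole induction.

The individual ingredients are not new. The weights $1/(\Delta(fy)\cdots\Delta(f^ny))$, and the fact that the weights of the preimages of a point add up to one, are used in \cite{MS}. Cutting orbits at a prescribed amount of contraction is the classical device behind Moran covers (see \cite{P}). It appears, together with a summation over all orbit lengths, in the proof of \cite[Proposition 2(a)]{MS}. Backward orbits with equally likely preimages are studied, for instance, by Misiurewicz and Rodrigues \cite{MR}. Finally, bounding a packing by a weighted cover is the easy half of a familiar duality; compare the weighted Hausdorff measures in \cite[Chapter 8]{Mat}. What we add is the observation that these ingredients, applied to separated sets, lead straight to the theorem.

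\section{Proof of Theorem \ref{upper}.}

Since $\dim_H\le\overline{\dim}_B$, it is enough to fix $t>t_\omega$ and to show that $\beta^s(x)\le t$. Choose $\eta>0$ so small that $\theta e^\eta<1$ and that the potential
\[
\psi:=t(\Phi^s+\eta)-\log\omega
\]
satisfies $P(\psi)=P(t\Phi^s-\log\omega)+t\eta<0$. Put
\[
\lambda_n:=e^{S_n\Phi^s+n\eta},\qquad c:=\min_\Lambda\lambda_1,\qquad L:=\frac{\sup\omega}{\inf\omega}.
\]
By \eqref{decay}, $\lambda_n\to0$ uniformly on $\Lambda$. As $c^n\le\lambda_n$, we have $0<c<1$.

\medskip
\noindent\emph{Contraction along close orbits.}
Call $u,v\in\Lambda$ \emph{$\vp$-companions} if $d(f^ju,f^jv)\le\vp$ for all $j\ge0$. We begin with a standard estimate: there is $\vp\in(0,r)$ such that any two distinct $\vp$-companions $u,v$ satisfy
\begin{equation}\label{contract}
0<d(f^nu,f^nv)\le\lambda_n(u)\,d(u,v)\qquad\text{for all } n\ge1 .
\end{equation}
The images of companions are companions, so by iteration we need only treat $n=1$. If no $\vp$ works, there are distinct $(1/k)$-companions $u_k,v_k$ which violate \eqref{contract} with $n=1$. Along a subsequence, $u_k\to u\in\Lambda$ and the unit vectors $\exp_{u_k}^{-1}(v_k)/d(u_k,v_k)$ converge to some $\xi\in T_uM$. Since $f$ is $\mathcal C^1$, for each fixed $j$ we have
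\[
\frac{d(f^ju_k,f^jv_k)}{d(u_k,v_k)}\longrightarrow|Df^j_u\,\xi| .
\]
By \eqref{stable} these limits are bounded in $j$. So $\xi$ has no unstable component, that is, $\xi\in E^s_u$. As $u$ is not critical, it follows that
\[
0<|Df_u\,\xi|\le e^{\Phi^s(u)}<\lambda_1(u)=\lim_k\lambda_1(u_k).
\]
Hence $u_k,v_k$ do satisfy \eqref{contract} with $n=1$ for large $k$, a contradiction.

Fix this $\vp$. Since $P(\psi)<0$, the definition \eqref{pressure} gives
\[
Z:=\sum_{n\ge1}Z_n(\psi,\vp)<\infty .
\]
Let $W:=W^s_r(x)\cap\Lambda$. By \eqref{stable}, $\diam f^j(W)\le\vp$ for all but finitely many $j$, and the remaining iterates are uniformly continuous on the compact set $\Lambda$. So $W$ is a finite union of sets $K$ in each of which any two points are $\vp$-companions. It suffices to prove $\overline{\dim}_BK\le t$ for each such $K$.

\medskip
\noindent\emph{The count.}
Let $0<\rho<1$, and let $F\subset K$ be a finite set whose points are more than $\rho$ apart. For $n\ge1$ define
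\[
Y_n:=\{y\in\Lambda:\ f^ny\in F,\ \ c\rho<\lambda_n(y)\le\rho\}.
\]

First, \emph{$Y_n$ is $(n,\vp)$-separated}. Otherwise there are distinct $y,y'\in Y_n$ with $d(f^jy,f^jy')\le\vp$ for $0\le j<n$. The same inequality holds for $j\ge n$, because $f^ny,f^ny'\in K$. Then \eqref{contract} gives $0<d(f^ny,f^ny')\le\rho\vp<\rho$, which is impossible for two points of $F$.

Secondly, \emph{every backward orbit from $F$ lies in $Y_n$ at some time $n$}. To be precise, take $N$ with $\lambda_N\le\rho$ on $\Lambda$, and let $w_0,\dots,w_N\in\Lambda$ satisfy $w_0\in F$ and $f(w_i)=w_{i-1}$. Let $n$ be the first index with $\lambda_n(w_n)\le\rho$. Then $n\ge1$, since $\lambda_0=1$, and
\[
\lambda_n(w_n)=\lambda_1(w_n)\,\lambda_{n-1}(w_{n-1})>c\rho .
\]
Thus $w_n\in Y_n$.

Now fix $w_0\in F$ and choose such an orbit at random, taking $w_i$ uniformly among the $\Delta(w_{i-1})$ preimages of $w_{i-1}$ in $\Lambda$. If $y\in\Lambda$ and $f^ny=w_0$ with $n\le N$, the event $w_n=y$ has probability
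\[
p_n(y):=\frac1{\Delta(fy)\cdots\Delta(f^ny)} .
\]
One of the events $w_n\in Y_n$ always occurs, so their probabilities add up to at least $1$. Summing over $w_0\in F$, we obtain
\begin{equation}\label{mass}
\Card F\le\sum_{n=1}^N\sum_{y\in Y_n}p_n(y).
\end{equation}
For $y\in Y_n$, the inequalities $\Delta\ge\omega$ and $c<\lambda_n(y)/\rho\le1$ yield
\[
p_n(y)\le\frac{\omega(y)}{\omega(f^ny)}\,e^{-S_n\log\omega(y)}
\le L\,\lambda_n(y)^{-t}e^{S_n\psi(y)}
\le L\,c^{-|t|}\rho^{-t}e^{S_n\psi(y)} .
\]
Insert this in \eqref{mass}. Since $Y_n$ is $(n,\vp)$-separated, we get
\[
\Card F\le L\,c^{-|t|}\rho^{-t}\sum_{n=1}^N Z_n(\psi,\vp)\le L\,c^{-|t|}Z\,\rho^{-t}.
\]
The constant $Lc^{-|t|}Z$ depends neither on $\rho$ nor on $F$. If $F$ has the largest possible cardinality, the closed balls of radius $\rho$ about its points cover $K$. Hence $\overline{\dim}_BK\le t$, and the theorem is proved. \hfill$\Box$

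\section{Proof of Proposition \ref{general}.}

Section 2 makes no use of transitivity, of local maximality or of second derivatives, and \eqref{stable} holds for $\mathcal C^1$-maps. Conformality entered only through \eqref{decay}. If instead $\Phi^s<0$, then \eqref{decay} holds once $\theta$ is replaced by $\max\{\theta,e^{\max\Phi^s}\}<1$.

About $\omega$ we used only that $\omega\le\Delta$ and that $\log\omega$ is bounded. Both are true for $\omega=\Delta$, so the same proof gives $\beta^s(x)\le t_\Delta$. Finally, the pressure \eqref{pressure} is monotone in the potential, so $\omega\le\Delta$ implies $t_\Delta\le t_\omega$. \hfill$\Box$

\section{An example.}

Let $T_1,T_2$ be similarities of $\mathbb R$, with ratios $a_1,a_2\in(0,1)$, which map $[0,1]$ onto disjoint subintervals of $(0,1)$, and let $X$ be their self-similar set. Fix integers $1\le d_1<d_2$ and pairwise disjoint closed intervals $I_{k,i}\subset(0,1)$, where $k\in\{1,2\}$ and $1\le i\le d_k$. Let $g$ map each $I_{k,i}$ affinely onto $[0,1]$, and let $J$ be the Cantor set of points whose $g$-orbit stays in these intervals. Take a smooth map $f$ of the plane which is given near each $I_{k,i}\times[0,1]$ by the affine formula
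\[
f(p,q)=\bigl(g(p),T_k(q)\bigr).
\]
Then $\Lambda:=J\times X$ satisfies the hypotheses of Proposition \ref{general}, the local stable manifolds are vertical segments, and $\Delta=d_k$ on $J\times T_k(X)$.

Replacing $\Delta$ by $\Delta\circ f$ does not change the pressure. Over $I_{k,i}$, the potential $t\Phi^s-\log\Delta\circ f$ has the constant value $\log(a_k^t/d_k)$. Since $g|_J$ is a full shift and the fibres are contracted,
\[
P(t\Phi^s-\log\Delta)=\log\sum_{k=1}^2\sum_{i=1}^{d_k}\frac{a_k^t}{d_k}=\log(a_1^t+a_2^t).
\]
Thus $t_\Delta=\dim_HX=\delta^s(x)$ for all $x\in\Lambda$, and the estimate is attained. The best constant minorant, $\omega\equiv d_1$, gives only the root of $a_1^t+(d_2/d_1)a_2^t=1$, which is strictly larger.

\begin{thebibliography}{99}

\bibitem{Mat}
P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MM}
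H. McCluskey and A. Manning, Hausdorff dimension for horseshoes, Ergodic Theory Dynam. Systems \textbf{3}, 1983, 251--260.

\bibitem{MS}
E. Mihailescu and B. Stratmann, Upper estimates for stable dimensions of fractal sets with variable numbers of foldings, arXiv:1301.1827, 2013.

\bibitem{MU05}
E. Mihailescu and M. Urba\'nski, Estimates for the stable dimension for holomorphic maps, Houston J. Math. \textbf{31}, 2005, 367--389.

\bibitem{MU08}
E. Mihailescu and M. Urba\'nski, Inverse pressure estimates and the independence of stable dimension for non-invertible maps, Canad. J. Math. \textbf{60}, 2008, 658--684; arXiv:0811.3227.

\bibitem{MU10}
E. Mihailescu and M. Urba\'nski, Relations between stable dimension and the preimage counting function on basic sets with overlaps, Bull. London Math. Soc. \textbf{42}, 2010, 15--27.

\bibitem{MU11}
E. Mihailescu and M. Urba\'nski, Hausdorff dimension of the limit set of conformal iterated function systems with overlaps, Proc. Amer. Math. Soc. \textbf{139}, 2011, 2767--2775.

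\bibitem{MU16}
E. Mihailescu and M. Urba\'nski, Overlap functions for measures in conformal iterated function systems, J. Stat. Phys. \textbf{162}, 2016, 43--62; arXiv:1507.08871.

\bibitem{MR}
M. Misiurewicz and A. Rodrigues, Counting preimages, Ergodic Theory Dynam. Systems \textbf{38}, 2018, 1837--1856.

\bibitem{P}
Ya. Pesin, \emph{Dimension Theory in Dynamical Systems}, University of Chicago Press, 1997.

\bibitem{Ru}
D. Ruelle, \emph{Elements of Differentiable Dynamics and Bifurcation Theory}, Academic Press, 1989.

\bibitem{W}
P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
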